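\documentclass[12pt]{article}
\usepackage{amsmath}

\def\no{\nonumber}
\def\eps{\varepsilon}
\def\as{\alpha_s}
\def\MSbar{\ensuremath{\overline{\text{MS}}}}
\def\calO{\mathcal{O}}
\def\calM{\mathcal{M}}
\def\calB{\mathcal{B}}
\def\ub{\bar{u}}
\newcommand{\sla}[1]{#1\!\!\!/}
\allowdisplaybreaks[1]

\begin{document}

\begin{titlepage}
\begin{center}
\Large\bf\boldmath
Charm mass effects beyond NNLO in inclusive\\
semileptonic $B$ decays in the shape-function region
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
\noindent
We study the charm mass dependence of the hard coefficient functions for
$B\to X_u\ell\nu$ decays at three and more loops. For the colour
structures $C_FT_F^n$ we obtain the exact dependence on $z=m_c/m_b$ and
on the momentum transfer, at any loop order, as a one-fold integral over
elementary functions. At N$^3$LO this covers all diagrams with two quark
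loops. For arbitrary colour structures we show within Soft-Collinear
Effective Theory that, up to terms of $\calO(z^2)$, the charm mass
enters only through a common factor and a shift of the $b$-quark mass at
fixed momentum transfer. This yields the complete 3-loop charm mass
dependence of the ratios of the hard functions through $\calO(z)$. The
exact $z$-dependence of the 3-loop diagrams with a single quark loop is
not obtained.
\end{abstract}
\vfill
\end{titlepage}


\section{Introduction}

The inclusive determination of $|V_{ub}|$ relies on partial
$B\to X_u\ell\nu$ decay rates. The cuts that remove charmed final states
select a hadronic jet with energy of order $m_b$ and a much smaller
invariant mass. In this shape-function region the hadronic tensor
factorizes~\cite{KS,NLO},
\begin{align}
W^{\mu\nu}\sim\sum_{i,j}c_{ij}^{\mu\nu}\,H_{ij}\;J\otimes S,
\qquad\qquad H_{ij}=C_iC_j,
\label{eq:fact}
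\end{align}
where $J$ is the jet function and $S$ the shape function. The $C_i$ are
the Wilson coefficients of the $b\to u$ current in Soft-Collinear
Effective Theory (SCET)~\cite{SCET}.

The $C_i$ were computed at next-to-next-to-leading order (NNLO)
in~\cite{NNLO,Bell}, and other currents were added in~\cite{BBHL}. The
3-loop corrections were first obtained in the colour-planar
limit~\cite{Datta} and then in full QCD~\cite{Fael}. Together with the
3-loop jet and soft functions~\cite{BLS}, they are now being used in an
N$^3$LO analysis of partial rates~\cite{Fael26}. In the 3-loop
calculations every quark in a closed loop is either massless or has the
mass $m_b$.

The charm quark falls into neither class. Its mass was kept at two loops
by Bell~\cite{Bell}, with two Master Integrals evaluated numerically. It
changes the NNLO correction by $10$--$20\%$. To our knowledge the
dependence of the $C_i$ on $z=m_c/m_b$ has not been computed beyond this
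order.

At three loops the charm quark contributes to five structures. Three of
them are proportional to $C_FT_F^2$ and contain a second quark loop,
which is light, charm or bottom. The other two are $C_F^2T_F$ and
$C_FC_AT_F$. We extend the known results in two directions.
\begin{itemize}
\item
We compute the three $C_FT_F^2$ terms exactly in $z$, along with all
$C_FT_F^n$ terms at $n+1$ loops. The result is (\ref{eq:master}). It
implies that these terms, including those left in numerical form
in~\cite{Bell}, are multiple polylogarithms with an explicit alphabet.
\item
We derive the relation (\ref{eq:shift}), which holds for all colour
structures and to all orders in $\as$, up to terms of $\calO(z^2)$. It
gives the complete 3-loop charm mass dependence of the ratios $C_i/C_j$
to this accuracy, see (\ref{eq:ratios}).
\end{itemize}

Our methods have several precursors. Chains of massless quark loops were
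summed for heavy-light currents in HQET in~\cite{BG}, and for
$B\to X_u\ell\nu$ decays in~\cite{GGR}. The representation of such chains
by a distribution in the gluon virtuality is due to
Neubert~\cite{Neubert}, see also~\cite{BBB}. Mellin-Barnes methods for
massive quark loops were developed in~\cite{AGR,BM}. The connection
between linear infrared effects and the pole mass is familiar from
renormalon studies~\cite{Renormalon}, from light-quark mass effects in
heavy-quark masses~\cite{Hoang} and from top quark
physics~\cite{Makarov}. Our second result carries this idea over to the
heavy-to-light SCET currents, beyond the exchange of a single gluon.

We fix our conventions in Section~\ref{sec:setup}. The form factors are
computed in Section~\ref{sec:QCD} and matched onto SCET in
Section~\ref{sec:matching}. Section~\ref{sec:charm} treats arbitrary
colour structures at small $z$. Section~\ref{sec:numerics} comments on
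the size of the effects, and Section~\ref{sec:concl} contains our
conclusions. Two appendices provide the Mellin transforms and the
small-mass limit.


\section{Preliminaries}
\label{sec:setup}

We follow the conventions of~\cite{Bell}. The on-shell quarks have
momenta $p_b=m_bv$ and $p=um_bn_-/2$, with $n_-^2=0$ and $n_-v=1$. The
momentum transfer $q=p_b-p$ satisfies $q^2=\ub m_b^2$, where $\ub=1-u$
and $0<u\leq1$. For $J^\mu=\bar u\gamma^\mu(1-\gamma_5)b$ we write
\begin{align}
\langle u(p)|J^\mu|b(p_b)\rangle
=\bar\xi\,\Big[F_1\gamma^\mu(1-\gamma_5)
+\big(F_2v^\mu+F_3n_-^\mu\big)(1+\gamma_5)\Big]\,b,
\label{eq:FF}
\end{align}
where $\bar\xi$ and $b$ are the spinors. Our $F_3$ is $u/2$ times that
of~\cite{Bell}. We work in $d=4-2\eps$ dimensions with an anticommuting
$\gamma_5$.

We integrate out the charm quark together with the scale $m_b$, so that
SCET has $n_l=3$ massless flavours. Its on-shell diagrams are scaleless,
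and
\begin{align}
C_i=Z_J^{-1}F_i,
\end{align}
where $Z_J$ is the \MSbar\ renormalization factor of the SCET current.
Both quark masses are pole masses, and we abbreviate
\begin{align}
a=\frac{\as^{(n_l)}(\mu)}{4\pi},\qquad T=\frac43T_F,\qquad
L=\ln\frac{\mu^2}{m_b^2}.
\end{align}

We will also need the helicity components of (\ref{eq:FF}). The
transverse one involves only $C_1$. The plane of $v$ and $n_-$ is
spanned, for $q^2\neq0$, by $q$ and
\begin{align}
e^\mu=q^\mu-\frac{q^2}{n_-q}\,n_-^\mu .
\end{align}
Between the spinors, the longitudinal part of $\gamma^\mu$ reduces to
$n_-^\mu$. Contracting with $e_\mu$ and $q_\mu$ therefore gives
$\bar\xi(1+\gamma_5)b$ times $m_bC_+$ and $m_bC_0$ respectively, with
\begin{align}
C_+=C_1+\frac u2C_2+C_3,\qquad
C_0=C_1+\Big(1-\frac u2\Big)C_2+C_3 .
\label{eq:hel}
\end{align}


\section{Calculation of QCD form factors}
\label{sec:QCD}

\subsection{Diagrams with a chain of quark loops}

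An $(n+1)$-loop diagram with $n$ closed quark loops becomes a 1-loop
diagram when the quark loops are shrunk to points. The colour structure
$C_FT_F^n$ thus arises from the 1-loop vertex and self-energy diagrams
with $n$ bubbles on the gluon line. Mass counterterms come with a further
factor $C_F$. The longitudinal part of the gluon propagator cancels
between the vertex and the wave-function factors.

It is then enough to compute the 1-loop diagrams with the propagator
$1/(-k^2)^{1+t}$. We set $m_b=1$ and $s=t+\eps$, and we omit a factor
$aC_F(e^{\gamma_E}\mu^2)^\eps$. Consider a Dirac matrix $\Gamma$ with
$\gamma^\nu\Gamma\gamma_\nu=2h\Gamma$. With Feynman parameters $\alpha$
and $\beta$ for the heavy and the light line, the vertex correction is
\begin{align}
-\frac{\Gamma(1+s)}{\Gamma(1+t)}\int_{y<1}d\alpha\,d\beta\;
(1-y)^t\,\Delta^{-s}\bigg[\frac{N}{\Delta}-\frac{2h^2}{s}\,\Gamma\bigg],
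\label{eq:vertex}
\end{align}
where $y=\alpha+\beta$ and $\Delta=\alpha(\alpha+u\beta)$. With
$K=\alpha v+\beta p$ and the equations of motion, the numerator becomes
\begin{align}
N&=(2p^\nu-\gamma^\nu\sla K)\,\Gamma\,(2v_\nu-\sla K\gamma_\nu)\no\\
&=\big[2u(1-y)-2\alpha\big]\Gamma+2\alpha\,\Gamma\sla p
+2h\alpha\,\sla v\,\Gamma\,(\alpha+\beta\sla p).
\label{eq:Ngen}
\end{align}
For the vector current $h=\eps-1$ and
\begin{align}
N=\big[2u(1-y)-2\alpha-2h\Delta\big]\gamma^\mu+4h\alpha^2v^\mu
+4\alpha(1+h\beta)\,p^\mu .
\label{eq:Nvec}
\end{align}
The self-energy of the light quark is scaleless. The heavy quark receives
the mass shift $\Sigma$ and the wave-function factor $Z_2$~\cite{BG},
\begin{align}
\Sigma&=\frac2s(3-2\eps)(1-s)\,G,\qquad\quad
G=\frac{\Gamma(1+s)\Gamma(1-2s)}{\Gamma(3-s-\eps)},\no\\
Z_2-1&=\frac{\Gamma(1+s)}{\Gamma(1+t)}\int_0^1dy\,
\frac{(1-y)^{1+t}}{y^{2s}}
\bigg[\frac4y+2(1-\eps)\Big(2-\frac1s\Big)\bigg]=-(1+t)\,\Sigma .
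\label{eq:Z2}
\end{align}

In (\ref{eq:vertex}) we substitute $\alpha=y\eta$. The $y$-integrals are
Beta functions. The remaining integrals obey a recursion, obtained by
integration by parts,
\begin{align}
X_j=\int_0^1\frac{d\eta\;\eta^{j-1-s}}{(u+\ub\eta)^{1+s}},\qquad
(j-s)\,uX_j+(j-2s)\,\ub X_{j+1}=1 .
\end{align}
They all reduce to $X\equiv X_1={}_2F_1(1,1+s;2-s;\ub)/(1-s)$. After
adding $(Z_2-1)/2$, the contributions $S_i$ to the form factors $F_i$
read
\begin{align}
S_1&=G\,\bigg\{(2-s-\eps)\Big[2X-\frac{1+t}{s^2}\,(1+2s\ub X)\Big]
+2h\Big(1+\frac hs\Big)(1-suX)\no\\
&\qquad\quad-\frac{(3-2\eps)(1-s)(1+t)}{s}\bigg\},\no\\
S_2&=-\frac{4h}{\ub}\,G\,\big[1-(1-s)uX\big],\no\\
S_3&=-2u\,(1+s-2\eps s)\,G\,X-\frac u2\,S_2 .
\label{eq:S}
\end{align}
Since the ultraviolet (UV) divergences of the vertex and the self-energies
cancel, the sum of the loop integrands converges for
$-1<\text{Re}\,s<0$. In this strip it is given by (\ref{eq:S}).

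\subsection{Weight functions}

We now set $\eps=0$ and look for functions $w_i$ such that, in the strip,
\begin{align}
S_i(t)=\int_0^\infty\frac{d\tau}{\tau}\,\tau^{-t}\,w_i(\tau,u).
\label{eq:wdef}
\end{align}
If the gluon propagator is multiplied by a function $f(-k^2)$ that has a
Mellin representation in this strip, the form factors are then given by
$\int d\tau/\tau\,w_if$.

At $\eps=0$ the integrand of (\ref{eq:vertex}) contains the power
$\tau^{-t}$ with $\tau=\Delta/(1-y)$. We trade $\beta$ for $\tau$, using
\begin{align}
1-y=\frac{\alpha(u+\ub\alpha)}{\tau+u\alpha},\qquad
\frac{d\alpha\,d\beta}{\Delta}=\frac{d\tau}{\tau}\,
\frac{d\alpha}{\tau+u\alpha},\qquad 0<\alpha<\rho .
\end{align}
The upper limit corresponds to $\beta=0$ and is fixed by
\begin{align}
\tau=\frac{\rho^2}{1-\rho},\qquad 0<\rho<1 .
\end{align}
A numerator $\alpha^k$ thus has the weight
$I_k=\int_0^\rho d\alpha\,\alpha^k/(\tau+u\alpha)$, that is
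\begin{align}
I_0=\frac1u\ln\frac{u+\ub\rho}{\rho},\qquad
I_1=\frac{\rho-\tau I_0}{u},\qquad
I_2=\frac{\rho^2-2\tau I_1}{2u}.
\label{eq:Ik}
\end{align}
The numerator $1-y$ has the weight
$I=\int_0^\rho d\alpha\,\alpha(u+\ub\alpha)/(\tau+u\alpha)^2$, and
$\Delta$ has the weight $\tau I$. Integrating by parts gives
\begin{align}
uI=uI_0+2\ub I_1-(1-\rho),\qquad
\tau I=\rho(1-\rho)-uI_1-2\ub I_2 .
\end{align}

For $\text{Re}\,t<0$, a term $\tau_0^{-t}/t$ has the weight
$-\theta(\tau_0-\tau)$. The $1/s$ term in (\ref{eq:vertex}) therefore
contributes $2R$, where $-R$ is the area of the region
$\Delta/(1-y)>\tau$,
\begin{align}
R=\int_0^\rho d\alpha\,\beta-\frac12
=-\frac{(1-\rho)^2}{2}-uI_1-\ub I_2 .
\end{align}
In (\ref{eq:Z2}) one has $y=\rho$ and
$d\tau/\tau=(2-\rho)\,d\rho/(\rho(1-\rho))$. The weight of $(Z_2-1)/2$
is then
\begin{align}
w_Z=\frac{2(1-\rho)^2(1+\rho)}{2-\rho}+\frac{(1-\rho)^2}{2}.
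\end{align}
From (\ref{eq:Nvec}) we read off $w_1=-2(u+\tau)I+2I_1+2R+w_Z$. The
weight $w_2$ belongs to the numerator $4\alpha^2$, and $w_3+uw_2/2$ to
$-2u\alpha(1-y)$. We arrive at
\begin{align}
w_1&=-2uI_0+2(1-2\ub)I_1+2\ub I_2
+\frac{(1-\rho)^2(10+\rho)}{2(2-\rho)},\no\\
w_2&=4I_2,\no\\
w_3&=2\rho(1-\rho)-4uI_1-2(1+2\ub)I_2 .
\label{eq:w}
\end{align}
All three functions fall off like $1/\tau$ at large $\tau$. At small
$\tau$, up to terms of $\calO(\tau\ln\tau)$,
\begin{align}
w_1\simeq\ln\frac{\tau}{u^2}+\frac52
+\Big(\frac32-\frac4u\Big)\sqrt\tau,\qquad
w_2\simeq0,\qquad w_3\simeq-2\sqrt\tau .
\label{eq:wsmall}
\end{align}


\section{Matching calculation}
\label{sec:matching}

\subsection{Infrared subtractions}

We expand the coefficient functions as
\begin{align}
C_i=\delta_{i1}+C_F\sum_{n\geq0}a^{n+1}\,T^n\,C_i^{[n]}
+\text{other colour structures}.
\end{align}
In the terms displayed, $Z_J^{-1}$ simply removes the poles in $\eps$.
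Expressing the form factors through the $n_l$-flavour coupling subtracts
each massive bubble at zero momentum. In four dimensions the chain then
replaces $a$ by
\begin{align}
\frac{a}{1-aT\,[\,n_l\,\ell+\Pi_b+\Pi_c\,]},\qquad
\ell=\ln\tau-L-\frac53,
\end{align}
where $\Pi_b=\Pi(\tau)$, $\Pi_c=\Pi(\tau/z^2)$ and
\begin{align}
\Pi(\tau)=6\int_0^1dx\,x(1-x)\ln\big[1+x(1-x)\tau\big].
\label{eq:Pi}
\end{align}

A chain with at least one massive bubble vanishes like $\tau$, up to
logarithms, for $\tau\to0$. It grows only logarithmically for
$\tau\to\infty$. Such a chain gives a finite result, which follows from
(\ref{eq:wdef}) at $\eps=0$.

Only the purely massless chain needs a subtraction. We treat it with the
standard method~\cite{BG,GGR,GM}. Each subtracted bubble contributes a
factor $Tn_l\,a\,[1-D\,e^{\eps L}\tau^{-\eps}]/\eps$, with
$D=6e^{\gamma_E\eps}\Gamma(1+\eps)B(2-\eps,2-\eps)$. We define
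\begin{align}
\Phi_i(\eps,s)=s^2e^{\gamma_E\eps+sL}D^{s/\eps-1}S_i
=\sum_{k,l\geq0}\Phi_i^{k,l}\,\eps^ks^l .
\end{align}
A chain of $n$ bubbles then gives $n_l^n$ times
\begin{align}
\frac{1}{\eps^{n+2}}\sum_{j=0}^n\binom nj\frac{(-1)^j}{(j+1)^2}\,
\Phi_i\big(\eps,(j+1)\eps\big).
\end{align}
The sum $\sum_j\binom nj(-1)^j(j+1)^{l-2}$ equals $H_{n+1}/(n+1)$ for
$l=0$, where $H_n$ is the harmonic number, and $1/(n+1)$ for $l=1$. It
vanishes for $2\leq l\leq n+1$ and equals $(-1)^nn!$ for $l=n+2$. The
finite part is therefore
\begin{align}
c_i^{(n)}=A_i^{(n)}+(-1)^nn!\,\Phi_i^{0,n+2},\qquad
A_i^{(n)}=\frac{H_{n+1}\Phi_i^{n+2,0}+\Phi_i^{n+1,1}}{n+1},
\label{eq:cn}
\end{align}
with $A_2^{(n)}=A_3^{(n)}=0$.

\subsection{Hard coefficient functions}

Adding the two types of chains gives our first main result,
\begin{align}
C_i^{[n]}(u,z)=n_l^n\,c_i^{(n)}(u)+\int_0^\infty\frac{d\tau}{\tau}\,
w_i(\tau,u)\Big[\big(n_l\ell+\Pi_b+\Pi_c\big)^n-\big(n_l\ell\big)^n\Big].
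\label{eq:master}
\end{align}
It holds for every $n$ and is exact in $u$ and $z$. The case $n=1$
contains the charm mass effects considered in~\cite{Bell}. At N$^3$LO,
the diagrams with two quark loops, at least one of them charm, contribute
\begin{align}
\Delta C_i^{(3)}(u,z)=\frac{16}{9}\,C_FT_F^2\int_0^\infty
\frac{d\tau}{\tau}\;w_i(\tau,u)\;\Pi_c\,
\big[\,2n_l\ell+2\Pi_b+\Pi_c\,\big]
\label{eq:3loop}
\end{align}
to the coefficient of $a^3$. For $n=3$ one obtains the 4-loop terms with
three quark loops.

The integrals can be done in terms of polylogarithms. With $r=1-\rho$ we
have $\tau=(1-r)^2/r$ and
\begin{align}
\Pi(\tau)=-\frac53+\frac{4r}{(1-r)^2}
-\frac{(1+r)(1-4r+r^2)}{(1-r)^3}\,\ln r .
\label{eq:Pir}
\end{align}
The function $\Pi_c$ has the same form in a variable $r_c$ with
$\tau=z^2(1-r_c)^2/r_c$. For $z<1$ both variables are rational in $x$,
\begin{align}
r=\frac{x(1-zx)}{x-z},\qquad r_c=\frac{1-zx}{x(x-z)},\qquad
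\tau=\frac{z^2(x^2-1)^2}{x(x-z)(1-zx)},
\end{align}
where $1<x<1/z$. The denominator $2-\rho$ in $w_1$ cancels against the
measure, and $u+\ub\rho=(\ub zx^2+ux-z)/(x-z)$. The integrand is thus a
sum of rational functions of $x$, each multiplied by at most $n+1$
logarithms. All its singularities lie at
\begin{align}
x=0,\quad\pm1,\quad z,\quad\frac1z,\quad
\frac{-u\pm\sqrt{u^2+4\ub z^2}}{2\ub z}.
\end{align}
Hence the integral in (\ref{eq:master}) is a combination of multiple
polylogarithms of weight at most $n+2$ over this alphabet. For related
2-loop results with two massive external fermions see~\cite{TwoMass}.

For expansions in $z$ it is more convenient to use
\begin{align}
\int_0^\infty\frac{d\tau}{\tau}\,w_i\,\ell^j\,\Pi_c^k
=\int\frac{dt}{2\pi i}\;z^{2t}M_k(t)
\Big(-\partial_t-L-\frac53\Big)^jS_i(t),
\label{eq:MB}
\end{align}
with $-1<\text{Re}\,t<0$. The Mellin transforms $M_k$ of $\Pi^k$ are
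derived for $k=1,2$ in Appendix~\ref{app:Mellin}.

\subsection{Comparison with known results}

For $t=0$, the expansion of (\ref{eq:S}) through $\calO(\eps^0)$ gives
the known NLO form factors. At $u=1$ and $L=0$, (\ref{eq:cn}) gives
\begin{align}
c_1^{(1)}=\frac{4829}{432}+\frac{85\pi^2}{72}+\frac{13}{6}\zeta_3,
\end{align}
which reproduces the $n_l$ term of~\cite{Bell}. For a bottom loop at
$u=1$ we close the contour in (\ref{eq:MB}) to the left and use
(\ref{eq:GM}). The coefficients of $a^2C_FT_F$ are
\begin{align}
C_1:&\quad\frac{211}{162}+\frac{4\pi^2}{27}-\frac83\zeta_3,\no\\
C_2:&\quad-\frac{596}{9}+\frac{32\pi^2}{3}-32\zeta_3,\no\\
2C_3:&\quad224-\frac{80\pi^2}{3}+32\zeta_3,
\end{align}
again in agreement with~\cite{Bell}.

At three loops we can compare with the tensor coefficient $C_1^t$, which
is printed in~\cite{Fael}. For $\Gamma=\sigma^{\mu\nu}$ one has
$h=-\eps$, and the coefficient of $\sigma^{\mu\nu}$ in (\ref{eq:Ngen}) is
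$2u(1-y)-2\alpha+2h\Delta$. At $u=1$ and $L=0$, (\ref{eq:cn}) then yields
\begin{align}
c_T^{(2)}=-\frac{10661}{11664}-\frac{685\pi^2}{108}
-\frac{646}{27}\zeta_3-\frac{221\pi^4}{1080}.
\end{align}
The $u$-dependent part of the weight function is $-2uI+2I_1$. Its
derivative with respect to $\ub$ at $u=1$ is $2r^2$. The slope of the
term with two bottom loops is therefore $2C_FT^2$ times
\begin{align}
\int_0^1dr\,\frac{r(1+r)}{1-r}\,\Pi_b^2
=\frac{1463}{108}+\frac{16\pi^2}{15}-20\zeta_3 .
\end{align}
Both numbers agree with~\cite{Fael}.


\section{Charm mass effects for all colour structures}
\label{sec:charm}

\subsection{Factorization at linear order in the charm mass}

We now consider $z\ll1$ without any restriction on the colour structure.
A hat denotes quantities in the theory with a massless charm quark and
the same \MSbar\ mass of the $b$-quark. The coefficients $\hat C_i$ are
defined in four-flavour SCET and are known to three loops~\cite{Fael}.
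Their coupling is related to $a$ by the usual decoupling relation. The
pole masses of the two theories differ by a term linear in $m_c$,
\begin{align}
\hat m_b=m_b\,\big(1-\delta+\calO(z^2)\big),\qquad\delta\propto z .
\end{align}
Our second main result is that, up to terms of $\calO(z^2)$ times
logarithms,
\begin{align}
C_1(u,z)=\calM\;\hat C_1(\hat u),\qquad
C_{+,0}(u,z)=\calM\,(1-\delta)\,\hat C_{+,0}(\hat u),
\label{eq:shift}
\end{align}
with one common factor $\calM(u,z,\mu)$. The $\hat C_i$ are evaluated
with the mass $\hat m_b$ at the same $q^2$, so that
\begin{align}
\hat u=u-2\ub\,\delta,\qquad\hat L=L+2\delta .
\end{align}

The derivation uses the standard power counting of
SCET~\cite{SCET,BPS}, and has the same status as that of
(\ref{eq:fact}). We count $m_c\sim\lambda^2m_b$. A time-ordered product
of relative order $\lambda^k$ then contributes at most at relative order
$z^{k/2}$. The expansion in $z$ involves integer powers and logarithms,
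so we need all terms through $\calO(\lambda^2)$.

\paragraph{Hard matching.}
We integrate out the scale $m_b$ and keep the massive charm quark in the
effective Lagrangian. In the hard region closed charm loops are expanded
in $m_c^2$. The Wilson coefficients are therefore those of the hatted
theory. For the same reason the static field has no residual mass if it
is defined with $\hat m_b$.

We fix its velocity $\hat v$ and the total label momentum $\omega$ of the
collinear fields by
\begin{align}
\hat m_b\,\hat v-\frac\omega2\,n_-=q,\qquad\hat v^2=1 .
\end{align}
The Wilson coefficients are then evaluated at $\hat u$. Both external
quarks carry the same soft residual momentum $\delta\,m_b\,n_-$, so total
derivatives do not contribute.

\paragraph{Operators.}
Let $\chi$ and $\calB$ be the gauge-invariant collinear quark and gluon
fields, and $D_s$ the soft covariant derivative. Through relative order
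$\lambda^2$ there are four types of currents~\cite{Basis}:
\begin{enumerate}
\item[(A)] the leading currents $\bar\chi\,\Gamma h_{\hat v}$;
\item[(B)] currents $\bar\chi\,\calB_\perp^\mu\Gamma_\mu h_{\hat v}$, of
order $\lambda$;
\item[(C)] currents of order $\lambda^2$ with two factors of
$\calB_\perp$ or collinear transverse derivatives, with $n_-\calB$, or
with a further collinear quark pair;
\item[(D)] currents $\bar\chi\,\Gamma_\mu\,iD_s^\mu h_{\hat v}$, of order
$\lambda^2$.
\end{enumerate}
Currents with soft quarks or soft field strengths start at higher order.
In (D), the component $\hat vD_s$ is removed by the heavy-quark equation
of motion. The component $n_-D_s$ can be integrated by parts, and the
collinear equation of motion turns it into type (C). Since $\hat v$ and
$n_-$ span the longitudinal plane, only $D_{s\perp}$ remains.

\paragraph{Matrix elements.}
We first allow arbitrary insertions of the subleading Lagrangians, except
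for the chromomagnetic operator. The heavy-quark line then carries no
Dirac matrices. The $u$-quark line conserves chirality and lies between
collinear projectors, so it carries an even number of transverse Dirac
matrices. There is no external transverse vector. By transverse rotation
invariance, currents with a single transverse index have vanishing matrix
elements, which removes (B) and (D). For (A) the string of Dirac matrices
reduces to the unit matrix. Its matrix element is the tree-level one
times a number that does not depend on $\Gamma$.

The chromomagnetic operator is of order $\lambda^2$. It is needed only
with (A) and the leading Lagrangian, for which the soft gluons decouple
from the collinear fields into a Wilson line along $n_-$. The soft matrix
element of the field strength must then be proportional to
$\hat v^\alpha n_-^\beta-n_-^\alpha\hat v^\beta$. It drops out because
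$\sigma_{\alpha\beta}\hat v^\alpha$ vanishes between heavy-quark
projectors.

The currents (C) also require only the leading Lagrangian, and the soft
gluons decouple into the same Wilson line as for (A). By boost invariance
the only scale in the collinear matrix element is $m_c$, apart from
logarithms of $\omega$. This matrix element has two more transverse mass
dimensions than that of (A). It therefore contributes at $\calO(z^2)$.

\paragraph{Projection.}
The QCD amplitude is thus a common factor times (\ref{eq:FF}), with $F_i$
replaced by $\hat C_i(\hat u)$, $v$ by $\hat v$, and $n_-$ normalized to
$\hat v$. The vectors $q$ and $e$ depend only on $q$ and on the direction
of $n_-$, so they are the same in both descriptions. The three
projections of Section~\ref{sec:setup} give $\hat C_1$,
$\hat m_b\hat C_+$ and $\hat m_b\hat C_0$. They are to be compared with
$C_1$, $m_bC_+$ and $m_bC_0$.

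The heavy-quark spinors for $v$ and $\hat v$ differ by a longitudinal
boost. This boost commutes with $\gamma_\perp^\mu$ and $\gamma_5$ and
only rescales $\bar\xi$, so it changes all three projections by the same
factor. Multiplying by $Z_J^{-1}$ gives (\ref{eq:shift}) for $q^2\neq0$,
and the point $q^2=0$ follows by continuity.

\medskip
The explicit calculation provides a check at every loop order. According
to (\ref{eq:MB}), terms linear in $z$ arise from the pole of $G$ at
$t=1/2$, where $X=2/u$. Near this pole
\begin{align}
S_1\simeq\Big(\frac34-\frac2u\Big)\Sigma,\qquad S_2\simeq0,\qquad
S_3\simeq-\Sigma .
\label{eq:half}
\end{align}
The pole of $\Sigma$ generates $\delta$. Hence the linear terms of
$C_+-C_1$ and $C_0-C_1$ are both equal to $-\delta$ in all colour
structures $C_FT_F^n$, as (\ref{eq:shift}) requires.

\subsection{Ratios of coefficient functions}

The factor $\calM$ cancels in the scale-independent ratios
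$R_+=C_+/C_1$ and $R_0=C_0/C_+$, which fix all ratios of the $H_{ij}$. To
all orders in $\as$ we obtain
\begin{align}
R_+(u,z)-\hat R_+(u)&=-\delta\,\big(1+2\ub\,\partial_u-2\partial_L\big)
\hat R_+(u)+\calO(z^2),\no\\
R_0(u,z)-\hat R_0(u)&=-2\delta\,\big(\ub\,\partial_u-\partial_L\big)
\hat R_0(u)+\calO(z^2).
\label{eq:allorder}
\end{align}

The shift $\delta$ follows from the 3-loop relation between the \MSbar\
and the pole mass with a second massive quark. We use Eq.~(23)
of~\cite{FSS}. Its term linear in $z$ equals $-\delta\,(1+2\as/3\pi)$,
where the correction comes from replacing $m_b$ by $\hat m_b$ in the
1-loop relation. Evolving the coupling to $\mu=m_c$ removes all
logarithms of $z$. For three colours we find
$\delta=z\,(\delta_2a^2+\delta_3a^3+\ldots)$ with
\begin{align}
\delta_2&=\frac{8\pi^2}{3},\no\\
\delta_3&=64\pi^2\bigg[\frac{29243}{2430}+\frac{13\pi}{162}
-\frac{1199}{81}\ln2-n_l\Big(\frac{7}{27}-\frac29\ln2\Big)\bigg].
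\label{eq:delta}
\end{align}
From (\ref{eq:S}) the 1-loop ratios are
\begin{align}
\hat R_+=1+aC_F\,\frac{u\ln u}{\ub},\qquad
\hat R_0=1+2aC_F\Big(1+\frac{u\ln u}{\ub}\Big).
\end{align}
With $a$ taken at $\mu=m_c$, the complete charm mass dependence through
three loops and $\calO(z)$ is therefore
\begin{align}
R_+-\hat R_+&=-z\,\bigg\{\delta_2\,a^2+\Big[\delta_3
+\delta_2\,C_F\Big(2+\frac{2+u}{\ub}\ln u\Big)\Big]a^3\bigg\},\no\\
R_0-\hat R_0&=-4z\,\delta_2\,C_F\Big(1+\frac{\ln u}{\ub}\Big)a^3 .
\label{eq:ratios}
\end{align}
These expressions include the structures $C_F^2T_F$ and $C_FC_AT_F$. The
effect in $R_0$ starts at three loops. Its 4-loop term is also fixed by
(\ref{eq:allorder}), since it involves only $\delta_3$ and the known
2-loop $\hat R_0$.

\subsection{The common factor}

The terms of $\calM$ with one gluon line follow from (\ref{eq:master}).
As shown in Appendix~\ref{app:small}, at $\mu=m_c$
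\begin{align}
\calM=1+a^2C_FT\,\calM_1+a^3C_FT^2\big(n_l\,\calM_{2l}+\calM_{2c}\big)
+\ldots
\end{align}
With $L_z=\ln(u/z)$ and $\kappa=\pi^2z\,(3/4-2/u)$, the coefficients are
\begin{align}
\calM_1&=-\frac{28}{9}L_z+\frac{1099}{144}+\frac{5\pi^2}{24}
-\frac{13}{6}\zeta_3+3\kappa,\no\\
\calM_{2l}&=\Big(\frac{16}{3}\zeta_3-\frac{752}{81}\Big)L_z
+\frac{221765}{5832}+\frac{\pi^2}{18}-\frac{310}{27}\zeta_3
-\frac{67\pi^4}{540}+(24\ln2-28)\,\kappa,\no\\
\calM_{2c}&=\Big(\frac{377}{81}-\frac{28}{3}\zeta_3\Big)L_z
-\frac{154579}{11664}+\frac{\pi^2}{36}+\frac{520}{27}\zeta_3
+\frac{77\pi^4}{1080}-\frac{16}{5}\,\kappa .
\label{eq:M}
\end{align}
At leading power $\ln\calM$ is linear in $L_z$ to all
orders~\cite{Chiu}. The coefficient is the universal rapidity anomalous
dimension of a massive quark, which is known to three loops~\cite{HPS}.
At $\calO(a^3z^0)$ this leaves two unknown numbers, the constants in the
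structures $C_F^2T_F$ and $C_FC_AT_F$. We have computed neither these
constants nor the $\calO(z)$ terms of $\calM$ in the same two structures.


\section{Numerical analysis}
\label{sec:numerics}

We restrict ourselves to two observations that follow directly from the
analytic results.

First, the 3-loop correction to the linear mass term is large. For
$n_l=3$ we have $\delta_2\simeq26.3$ and $\delta_3\simeq1080$, so the two
orders are of similar size for $\as(m_c)\simeq0.35$. The $C_FT_F^2$ part
of $\delta_3$ is $C_FT^2\pi^2[n_l(24\ln2-28)-16/5]\simeq-218$. The usual
replacement $n_l\to n_l-33/2$~\cite{BG} turns this into $879$, which is
within $20\%$ of the full value. The same replacement in
(\ref{eq:3loop}) may thus serve as an estimate of the missing colour
structures at finite $z$, although it is no substitute for their
calculation.

Second, the expansion in $z$ converges slowly. At $u=1$ one has
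$S_3+S_2/2=-2(1+t)G/(1-t)$. Summing the residues in (\ref{eq:MB}) at
$t=1/2,\ldots,2$, we find that the 2-loop term of $R_+-\hat R_+$ is
$a^2C_FT$ times
\begin{align}
&-3\pi^2z+z^2\big(24\ln^2z+36\ln z+66+4\pi^2\big)-15\pi^2z^3\no\\
&\quad+z^4\Big(12\ln^2z-40\ln z+\frac{148}{3}+2\pi^2\Big)
+\calO(z^6\ln z).
\end{align}
For $z=0.3$ this reads $-8.88+8.72-4.00+1.09=-3.07$. The linear term
alone is thus not a good approximation at the physical charm mass, where
the exact expression (\ref{eq:master}) should be used. The relations
(\ref{eq:ratios}) are exact constraints on a future complete calculation.
They also apply, with the appropriate $n_l$, to smaller mass ratios such
as that of a bottom loop in $t\to bW$ with a massless external $b$-quark.


\section{Conclusion}
\label{sec:concl}

We extended the charm mass dependence of the hard functions for
$B\to X_u\ell\nu$ decays beyond NNLO. All contributions with the maximal
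number of quark loops are given, at any loop order and for arbitrary
masses, by the three weight functions (\ref{eq:w}). They reproduce the
2-loop and 3-loop values with which we compared in the limits of a
massless and a bottom-quark loop.

For arbitrary colour structures we showed that the charm mass acts,
through linear order, as a common factor and a shift of the $b$-quark
mass at fixed $q^2$. This determines the linear charm mass terms in the
ratios of the hard functions at three loops, and in one ratio also at
four loops.

A complete N$^3$LO result at the physical charm mass still requires the
exact $z$-dependence of the structures $C_F^2T_F$ and $C_FC_AT_F$. Their
ratios are now constrained at small $z$ by (\ref{eq:ratios}) and at $z=1$
by~\cite{Fael}.


\begin{appendix}

\section{Mellin transforms}
\label{app:Mellin}

We define $M_k(t)=\int_0^\infty d\tau\,\tau^{t-1}\Pi(\tau)^k$.
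Transforms of this type were studied in~\cite{AGR}. From (\ref{eq:Pi}),
\begin{align}
M_1(t)=\frac{6\,\Gamma(2-t)^2}{\Gamma(4-2t)}\,\frac{\pi}{t\sin\pi t},
\qquad
G\,M_1=\frac{3\pi^2}{(2-t)(3-2t)(1-2t)\sin^2\pi t},
\label{eq:GM}
\end{align}
where $G$ is taken at $\eps=0$.

To obtain $M_2$ we set $\tau=4\sigma^2$ with $\sigma=\sinh\theta$, so
that
\begin{align}
\Pi=-\frac53+\frac{1}{\sigma^2}
+\theta\cosh\theta\,\Big(\frac2\sigma-\frac{1}{\sigma^3}\Big).
\end{align}
We integrate term by term. Each term is defined by splitting the range
and continuing both parts analytically in $t$, so that integrals of pure
powers of $\sigma$ vanish. For
$p_j=\int_0^\infty d\theta\,\theta\,\sigma^{2t-2j}$, integration by parts
gives
\begin{align}
p_{j+1}=\frac{2t-2j}{2j+1-2t}\,p_j,\qquad
\int_0^\infty d\theta\,\theta^2\cosh\theta\,\sigma^{2t-2j-1}
=-\frac{p_j}{t-j}.
\end{align}
It follows that
\begin{align}
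M_1&=2\cdot4^t\,\big[2p_0+p_1-p_2\big],\no\\
M_2&=2\cdot4^t\bigg[-\Big(\frac4t+\frac{20}{3}\Big)p_0+\frac23\,p_1
+\Big(\frac{16}{3}-\frac{3}{2-t}\Big)p_2
-\Big(2-\frac{1}{3-t}\Big)p_3\bigg].
\end{align}
The recursion eliminates the $p_j$ from the ratio, with the result
\begin{align}
M_2(t)=M_1(t)\bigg[-\frac2t+\frac{2t}{1-t}+\frac{2t}{2-t}
+\frac{4t}{3(3-t)}\bigg].
\label{eq:M2}
\end{align}
The bracket vanishes at $t=-1$, as it must because $\Pi^2=\calO(\tau^2)$.


\section{Small-mass limit}
\label{app:small}

We set $\mu=m_c$, so that $\ell=\ln(\tau/z^2)-5/3$. The three- and
four-flavour couplings then coincide in the colour structures considered
here. The $C_FT^n$ term of $\calM$ is the difference between
(\ref{eq:master}) and its version with $n_l+1$ massless flavours and no
$\Pi_c$. Since $\Pi_c-\ell=\calO(z^2/\tau)$ and $\Pi_b=\calO(\tau)$, the
terms containing $\Pi_b$ cancel up to $\calO(z^2)$ times logarithms.

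By (\ref{eq:wsmall}), the small-$\tau$ limit of $w_1$ is
$w_0=\ell+25/6-2L_z$. Taking the finite part of (\ref{eq:wdef}) and its
derivatives at $t=0$ gives
\begin{align}
c_1^{(n)}=A_1^{(n)}+\int d\ell\;\ell^n\,
\big[w_1-\theta(-\ell)\,w_0\big].
\end{align}
With $N_n=(n_l+1)^n-n_l^n$, the leading-power term of $\calM$ is
therefore
\begin{align}
-N_nA_1^{(n)}+\int d\ell\;w_0\Big[(n_l\ell+\Pi_c)^n-(n_l\ell)^n
-\theta(\ell)\,N_n\,\ell^n\Big].
\label{eq:Mn}
\end{align}

The first term follows from (\ref{eq:S}), which implies
\begin{align}
\Phi_1(\eps,0)&=-\frac{e^{\gamma_E\eps}}{D\,\Gamma(1-\eps)},\no\\
\partial_s\ln\Phi_1\big|_{s=0}&=-2L_z+\frac{\ln D}{\eps}
+\frac{2}{1-\eps}+\frac{1}{2-\eps}+\psi(1-\eps)-\psi(1).
\end{align}
Inserting this into (\ref{eq:cn}) gives
\begin{align}
A_1^{(1)}&=\frac{2561}{1296}-\frac{5\pi^2}{24}+\frac{\zeta_3}{6}
-\frac{L_z}{3},\no\\
A_1^{(2)}&=\frac{19663}{11664}-\frac{\pi^2}{36}-\frac{70}{27}\zeta_3
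-\frac{\pi^4}{216}-\Big(\frac29-\frac43\zeta_3\Big)L_z .
\end{align}

The second term of (\ref{eq:Mn}) involves the moments
$m_j^{(k)}=\int d\ell\,\ell^j\,[\Pi_c^k-\theta(\ell)\ell^k]$. They are
generated by
\begin{align}
e^{-5t/3}M_k(t)=\frac{(-1)^{k+1}k!}{t^{k+1}}
+\sum_{j\geq0}m_j^{(k)}\,\frac{t^j}{j!}.
\end{align}
From (\ref{eq:GM}) and (\ref{eq:M2}) we find
\begin{align}
m_0^{(1)}&=\frac{31}{18},&m_1^{(1)}&=\frac{197}{81}-2\zeta_3,&
m_2^{(1)}&=\frac{1141}{108}-\frac{\pi^4}{15},\no\\
m_0^{(2)}&=4\zeta_3-\frac{359}{162},&
m_1^{(2)}&=\frac{\pi^4}{15}-\frac73 .&&
\end{align}
This gives the leading-power terms in (\ref{eq:M}).

The linear terms arise from the $\sqrt\tau$ term of $w_1$ in
(\ref{eq:wsmall}). They require
\begin{align}
M_1(\tfrac12)=\frac{3\pi^2}{2},\qquad
\frac{M_1'(\tfrac12)}{M_1(\tfrac12)}=4\ln2-3,\qquad
M_2(\tfrac12)=-\frac{8\pi^2}{5}.
\end{align}
By (\ref{eq:half}) they equal $(3/4-2/u)\,\delta$. The resulting values
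of $\delta_2$ and of the $n_l$ term of $\delta_3$ agree with
(\ref{eq:delta}).

\end{appendix}


\end{document}
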